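\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}

\title{A Short Route to Common Ground}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of reaching the approximate \emph{proportional veto core}
when voters and alternatives can only be sampled. \citet{CGP+26} draw $\tau$
alternatives and let random voters strike them out until one is left. Their main
theorem says that, for a suitable $\tau=O(\epsilon^{-2}\log\frac{1}{\epsilon\delta})$,
the survivor lies in the $\epsilon$-proportional veto core with probability at
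least $1-\delta$.

We prove this theorem in a few lines, using only Markov's inequality and the
AM--GM inequality, and obtain the explicit failure bound
$\tau(1-\epsilon^2)^{\tau-1}$. By a separate short argument, we show that stopping
the vetoes early reduces the number of queries to
$O(\epsilon^{-2}\log\frac1\delta)$, which matches their lower bounds.
\end{abstract}

\section{Introduction}

A language model that drafts a joint statement for a divided group can produce far
more drafts than the group could ever read. Systems such as the Habermas machine
\citep{TBJ+24} therefore put a small sample of drafts to a vote. One would like the
result to be acceptable to minorities, and to be so when measured against all the
drafts that might have been produced.

\citet{CGP+26} make this goal precise through the \emph{$\epsilon$-proportional veto
core ($\epsilon$-PVC)}. Under this notion, an $\alpha$ fraction of the voters may
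reject a statement if its members agree on a set of better statements of probability
more than $1-\alpha+\epsilon$. Their main theorem shows that a very simple procedure
is likely to find a statement that no coalition may reject: sample some statements,
and repeatedly let a random voter delete the one they like least. The number of
samples depends on neither the size of the population nor the distribution of
statements.

Their analysis is much longer than their procedure. It first places the output in
the exact core of the sampled election. A sampling lemma then transfers this property
to the population, by defining an accuracy event for every sampled statement and
applying Hoeffding's inequality separately to voters and to statements. Is it
necessary to show that the sampled election resembles the real one? Here,
\begin{quote}
we bound the chance that a blocked statement wins directly, by pairing each voter with
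the statement that this voter deletes.
\end{quote}

\subsection{Our Contributions}

Our main contribution is a short proof of Theorem~4.1 of \citet{CGP+26}, for their
algorithm and their sample size (Theorem~\ref{thm:main}). Given a blocked statement,
we assign each draw a weight of $1-\epsilon$ or $1+\epsilon$. If the statement wins,
then each veto round contributes a factor of at least $1-\epsilon^2$ to the product of
the weights. An independently drawn voter and alternative contribute at most
$(1-\epsilon^2)^2$ in expectation, so Markov's inequality finishes the argument. The
core of the sampled election, the sampling lemma, the accuracy events and Hoeffding's
inequality are all dispensed with. The failure bound also improves, from the
$2\tau e^{-\epsilon^2\tau/8}$ implicit in the original proof to
$\tau(1-\epsilon^2)^{\tau-1}$.

As a complement, which the main proof does not use, we remove the $\log(1/\epsilon)$
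term that separates the upper and lower bounds of \citet{CGP+26}. It is enough to
stop early and return a random survivor (Theorem~\ref{thm:early}).

\subsection{Related Work}

The closest work is that of \citet{CGP+26}, whose proof is the only earlier one that
we know of. The model and Algorithm~\ref{alg:veto} are theirs. So is the idea of
fixing one blocking coalition and set for each sampled alternative and then summing
over the sample.

Voting by veto goes back to \citet{Mueller78}, and the proportional veto core to
\citet{Moulin81,Moulin82}; \citet{IK21} study its computation. From the classical
analysis of voting by veto we take the observation that a blocking coalition never
vetoes inside its blocking set while the blocked alternative is present. Applying
Markov's inequality to a product is the method of \citet{Chernoff52}, which also
underlies the inequality of \citet{Hoeffding63}. What we add is a choice of weights
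for which the veto rounds themselves supply the threshold and nothing has to be
optimized.

Our early-stopping result also has antecedents. \citet{BHM21} consider a uniform
choice among the survivors of vetoes, and \citet{MK26} prove relaxed veto guarantees
for candidates eliminated late; both work with finite elections. Our analysis compares
runs that differ in one draw, in the spirit of algorithmic stability \citep{BE02} and
the sampling lemma of \citet{GW01}. It uses the familiar monotonicity of serial
dictatorship in objects and agents, which we reprove.

\section{Model}\label{sec:model}

We work in the model of \citet{CGP+26}. There is a set $\mathcal N$ of $n$ voters, and
each voter $i$ has a ranking $\succ_i$ of a set $\mathcal M$ of alternatives, which
may be infinite. An unknown distribution $\mathcal D$ gives mass $\mu(S)$ to each
measurable $S\subseteq\mathcal M$.\footnote{So that the probabilities below are
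defined, each $\succ_i$ is understood to be a measurable subset of
$\mathcal M\times\mathcal M$. We choose a blocking pair only after fixing the blocked
alternative, so no measurable selection is needed.}
A \textbf{generative query} produces an independent draw from $\mathcal D$. A
\textbf{min-query} reveals which member of a given collection a given voter ranks
lowest.

\begin{definition}
An alternative $a$ is \textbf{$\epsilon$-blocked} by a pair $(T,S)$, where
$T\subseteq\mathcal N$ and $S\subseteq\mathcal M$, if $b\succ_i a$ for all $i\in T$
and $b\in S$, and
\begin{equation}\label{eq:block}
  \mu(S)+\frac{|T|}{n}>1+\epsilon .
\end{equation}
The \textbf{$\epsilon$-PVC} consists of the alternatives that no pair
$\epsilon$-blocks.
\end{definition}

Throughout, $\epsilon,\delta\in(0,1)$ and logarithms are natural. (For
$\epsilon\ge1$, nothing is blocked.)

\section{Algorithmic Results}

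In this section, we first prove the theorem of \citet{CGP+26}. We then turn to the
early-stopping variant, whose analysis can be read independently.

\subsection{Vetoing to the End}\label{sec:main}

Algorithm~\ref{alg:veto} is Algorithm~2 of \citet{CGP+26}, with the sample size left
as a parameter. Repeated draws of an alternative are kept as separate copies; which
copy a voter removes has no effect on the output.

\begin{algorithm}[ht]
\caption{Sampled vote by veto}\label{alg:veto}
\DontPrintSemicolon
\KwIn{A positive integer $\tau$}
Form a pool $X$ of $\tau$ samples using generative queries.\;
\While{$|X|>1$}{
  Draw a voter uniformly from $\mathcal N$, independently of all other draws.\;
  With one min-query, find this voter's lowest-ranked sample in $X$, and remove it.\;
}
\Return the sample left in $X$\;
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:veto} makes $\tau$ generative queries and $\tau-1$ min-queries, and
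its output lies outside the $\epsilon$-PVC with probability at most
$\tau(1-\epsilon^2)^{\tau-1}$. This is at most $\delta$ whenever
\begin{equation}\label{eq:tau}
  \tau\ \ge\ 1+\frac{2}{\epsilon^2}\log\frac{1}{\epsilon^2\delta}.
\end{equation}
In particular, $O(\epsilon^{-2}\log\frac1{\epsilon\delta})$ queries of each type
suffice.
\end{theorem}

\begin{proof}
The query counts are immediate. Write $k=\tau-1$ and $q=1-\epsilon^2$. Fix one of the
$\tau$ samples, condition on its value $a$, and suppose that $(T,S)$
$\epsilon$-blocks $a$. The other $k$ samples and the $k$ voters are still independent,
with their original distributions. Give each of these $2k$ draws weight $1-\epsilon$
if it is a sample in $S$ or a voter in $T$, and weight $1+\epsilon$ otherwise. Let $Z$
be the product of the weights. By independence, AM--GM and \eqref{eq:block},
\[
  \E Z=\Bigl(1+\epsilon-2\epsilon\mu(S)\Bigr)^{k}
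       \Bigl(1+\epsilon-2\epsilon\tfrac{|T|}{n}\Bigr)^{k}
  \le\Bigl(1+\epsilon-\epsilon\bigl(\mu(S)+\tfrac{|T|}{n}\bigr)\Bigr)^{2k}
  \le q^{2k}.
\]

If the fixed sample wins, then the rounds split the $2k$ draws into $k$ pairs, each
consisting of a voter and the sample that this voter removes. No voter in $T$ removes
a sample in $S$ while $a$ is in the pool. So the two weights in each pair multiply to
at least $(1-\epsilon)(1+\epsilon)=q$, and $Z\ge q^k$. By Markov's inequality, this
has probability at most $q^{2k}/q^k=q^k$. Averaging over $a$ and summing over the
$\tau$ samples, the winner is $\epsilon$-blocked with probability at most $\tau q^k$.

Finally, AM--GM gives $\tau q^{k/2}\le 1+q+\dots+q^k\le\epsilon^{-2}$. Hence
$\tau q^k\le\epsilon^{-2}e^{-\epsilon^2k/2}$, which is at most $\delta$ under
\eqref{eq:tau}.
\end{proof}

\citet{CGP+26} take $\tau=8\epsilon^{-2}\log(L\log L)$ with
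$L=32/(\epsilon^2\delta)$. This is at least
$8\log 32+8\epsilon^{-2}\log\frac1{\epsilon^2\delta}$, so it satisfies \eqref{eq:tau}
whichever way it is rounded. Their theorem is therefore proved as stated.

Their sampling lemma (Lemma~4.2), though no longer needed, also follows. In the proof
above, let $A$ count the drawn voters in $T$ and let $B$ count the other samples in
$S$. If $Z<q^k$, then $A+B\ge k+1$. Thus $A\ge1$ and $\frac Ak+\frac B{k+1}>1$, which
says that $a$ is $0$-blocked in the election formed by the drawn voters and the
uniform distribution on the $\tau$ samples. So, with probability at least
$1-\tau q^k$, the entire $0$-PVC of that election lies in the true $\epsilon$-PVC.

\subsection{Stopping Early}\label{sec:early}

The $\log(1/\epsilon)$ term in \eqref{eq:tau} comes from summing over $\tau$ samples.
To avoid it, we compare a blocked alternative's chance of survival with its chance in
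a run that has a few more samples and a few fewer voters.

\begin{theorem}\label{thm:early}
Let $r\ge1$ and $\tau\ge 6r/\epsilon$ be integers. Stop Algorithm~\ref{alg:veto} when
$r$ samples remain, and return one of them uniformly at random. The output lies
outside the $\epsilon$-PVC with probability at most $3(1-\epsilon/2)^r$. In
particular, $r=\lceil\frac2\epsilon\log\frac3\delta\rceil$ and
$\tau=\lceil 6r/\epsilon\rceil$ give failure probability at most $\delta$ with
$O(\epsilon^{-2}\log\frac3\delta)$ queries of each type.
\end{theorem}

\begin{proof}
Give every member of the pool an independent uniform tag in $[0,1]$, and let all
voters order copies of the same alternative by their tags. Almost surely, each voter
then ranks the pool strictly. For $0\le j\le m$, let $p_a(m,j)$ be the probability
that a designated copy of $a$, pooled with $m$ independent samples, survives the
vetoes of $j$ random voters. If $a$ is itself drawn from $\mathcal D$, the $m+1$
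members of the pool are symmetric, so
\begin{equation}\label{eq:sym}
  \E_{a\sim\mathcal D}\,p_a(m,j)=\frac{m+1-j}{m+1}.
\end{equation}

For an $\epsilon$-blocked $a$, apply Lemma~\ref{lem:step} below with
$(m,j)=(\tau+h,\,\tau-r-h)$ for $h=0,\dots,r-1$. Its hypotheses hold because
$1\le j<m$ and $m-j<3r\le\epsilon m/2$. Chaining these $r$ inequalities gives
\[
  p_a(\tau-1,\,\tau-r)\le(1-\epsilon/2)^r\,p_a(\tau+r-1,\,\tau-2r).
\]
Each of the $\tau$ samples is returned with probability $1/r$ if it survives. By
\eqref{eq:sym}, the failure probability is therefore
\[
  \frac\tau r\,\E_{a\sim\mathcal D}
  \bigl[\mathbf 1\{a\text{ is $\epsilon$-blocked}\}\,p_a(\tau-1,\,\tau-r)\bigr]
  \le\frac\tau r\,(1-\epsilon/2)^r\,\frac{3r}{\tau+r}
  \le 3(1-\epsilon/2)^r .
\]
The last claim follows from $1-\epsilon/2\le e^{-\epsilon/2}$.
\end{proof}

It remains to show that one more sample and one fewer voter raise the survival
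probability of a blocked alternative by a definite factor.

\begin{lemma}\label{lem:step}
If $a$ is $\epsilon$-blocked, $1\le j<m$ and $m-j\le\epsilon m/2$, then
\[
  p_a(m-1,\,j)\le(1-\epsilon/2)\,p_a(m,\,j-1).
\]
\end{lemma}

\begin{proof}
An inclusion $X\subseteq X'$ of nonempty pools persists when the same voter vetoes in
both, since the voter's lowest member of $X'$ either lies outside $X$ or is also the
lowest member of $X$. By induction on the rounds, omitting a sample can only shrink
the set of survivors, and omitting a voter can only enlarge it.

Let $(T,S)$ $\epsilon$-block $a$, and put $s=\mu(S)$ and $t=|T|/n$, so that
$0\le1-t<s-\epsilon$. Let $W$ be the event that $a$ survives when pooled with samples
$x_1,\dots,x_m$ and vetoed on by voters $v_1,\dots,v_j$. Survival with $x_\ell$
omitted implies $W$ and is independent of $x_\ell$. Survival with $v_i$ omitted is
implied by $W$ and is independent of $v_i$. Hence $\Pr(W)\le p_a(m,j-1)$, and
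\[
  \Pr(W,\ x_\ell\in S)\ge s\,p_a(m-1,j),
  \qquad
  \Pr(W,\ v_i\notin T)\le(1-t)\,p_a(m,j-1).
\]

On $W$, the voters in $T$ remove distinct samples $x_\ell$ that lie outside $S$, so
\[
  |\{\ell:x_\ell\in S\}|\le m-|\{i:v_i\in T\}|=(m-j)+|\{i:v_i\notin T\}|.
\]
Multiplying by the indicator of $W$ and taking expectations yields
\[
  ms\,p_a(m-1,j)\le\bigl(m-j+j(1-t)\bigr)\,p_a(m,j-1).
\]
The coefficient on the right is at most
$\epsilon m/2+m(s-\epsilon)\le ms(1-\epsilon/2)$. Dividing by $ms>0$ completes the
proof.
\end{proof}

\section{Discussion}

The proof of Theorem~\ref{thm:main} uses a single property of the veto procedure: the
losers can be matched to the drawn voters so that no voter prefers their matched loser
to the winner. The same guarantee thus holds if the drawn voters act in any order,
even one chosen with knowledge of the whole sample.

Theorem~\ref{thm:early} meets the $\Omega(\epsilon^{-2}\log(1/\delta))$ lower bounds
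that \citet[Theorems~5.1 and~5.2]{CGP+26} give for generative queries and for
min-queries. It does so by changing the algorithm. We leave open whether the
$\log(1/\epsilon)$ term is necessary when the vetoes continue until only one sample
remains.

\end{document}
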